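\documentclass[letterpaper,DIV=15]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Pol}{Pol}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Fractional Quantum Hall States:\\ A Short Proof of the Matrix Product\\ Representation and its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Schraven and Warzel proved an infinite matrix product formula for the orbital expansion of the Laughlin function multiplied by a monomial symmetric polynomial. We derive their theorem from Taylor's formula and an induction on the number of particles, without normal ordering or exchange relations of vertex operators. The proof collects the expansion coefficients in one explicit polynomial. Setting a variable of this polynomial to zero gives their factorization, and evaluating a majorant at one point bounds them. This also leads to short proofs of the entanglement gap and of exponential clustering on thin cylinders, with improved constants.
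\end{abstract}

\tableofcontents

\section{Introduction and main results}

Laughlin's wavefunction \cite{Lau} for $N$ particles at filling $1/q$, $q\in\N$, is a Gaussian multiplied by the polynomial
\[
\prod_{1\le i<j\le N}(z_i-z_j)^q .
\]
The particles are fermions for odd $q$ and bosons for even $q$. The study of its expansion in Slater determinants goes back to \cite{Dun,DGIL}. Building on the conformal field theory description of Moore and Read \cite{MR}, the works \cite{ZM,ERB,SBS} wrote the coefficients as infinite matrix products (iMPS). Jansen, Lieb and Seiler \cite{JLS} and Jansen \cite{Jan} analyzed the state on a cylinder through its renewal structure.

Schraven and Warzel \cite{SW} recently gave a rigorous iMPS representation which allows for an additional monomial symmetric polynomial. They deduced from it a quantitative factorization theorem, an entanglement gap and exponential clustering. Our purpose is to give a simpler proof of their main theorem, stated below as Theorem~\ref{thm:main}. The whole proof is contained in Section~\ref{sec:mps}. The later sections show that the three consequences become simpler as well.

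The usual route to such a representation is to normal order a product of vertex operators, see \cite[Lemma~3.4]{CJ} and \cite[Section~2]{SW}. We instead let a single operator act to the left on an arbitrary out-state. Schossler, Bandyopadhyay and Seidel \cite[Section~III.B]{SBS} observed that the result is again an out-state, and used this in an inductive proof of the zero-mode property. The classical polynomial model of the Heisenberg algebra, as used in \cite[Section~3]{CJ}, makes this step explicit, and then the representation itself follows by induction. Appendix~\ref{app} compares the proofs and lists the other ideas that we borrow. No result of \cite{SW} is used.

\subsection{The iMPS expansion}

We keep the conventions of \cite{SW}. A \emph{partition} is a non-decreasing vector $\lambda\in\N_0^N$. We write $|\lambda|$ for the sum of its entries and $M(\lambda)!$ for the product of the factorials of their multiplicities, including that of $0$. A \emph{root} $(N,b)$ consists of $N\in\N$ and a partition $b\in\N_0^N$. Its \emph{root partition} $r=\lambda_N^{(q)}(b)$ has the entries $r_j=q(j-1)+b_j$. We set
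\begin{equation}\label{eq:delta}
\delta_s=\delta_s(\lambda)\coloneqq\sum_{j=1}^s(\lambda_j-r_j),\qquad 0\le s\le N .
\end{equation}
The partition $\lambda$ is \emph{dominated} by $r$, written $\lambda\preceq r$, if $\delta_N=0$ and all $\delta_s\ge0$.

Let $z^k=z_1^{k_1}\cdots z_N^{k_N}$, and let $[z^k]$ extract the coefficient of this monomial. With $b_\tau=(b_{\tau(1)},\dots,b_{\tau(N)})$, the monomial and power-sum symmetric polynomials are
\[
m_b(z)=\frac1{M(b)!}\sum_{\tau\in S_N}z^{b_\tau},\qquad p_n(z)=\sum_{j=1}^Nz_j^n .
\]
The power sums generate the algebra of symmetric polynomials \cite[Section~I.2]{Mac}, so there is a polynomial $\Pol_b$ with $m_b=\Pol_b(p_1,\dots,p_{|b|})$. It need not be unique if $N<|b|$, and any choice is allowed below. The operators $a_n$ and $W_m$ and the vacuum $|0\rangle$ are defined in Subsection~\ref{sec:ops}. For $k\in\Z^N$, put
\[
\W(k)\coloneqq W_{k_N-q(N-1)}\cdots W_{k_2-q}W_{k_1},\qquad \W(\lambda,b_\tau)\coloneqq\W(\lambda-b_\tau).
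\]

\begin{theorem}[{\cite[Theorem~1.1]{SW}}]\label{thm:main}
For every root $(N,b)$,
\begin{equation}\label{eq:main}
m_b(z)\prod_{i<j}(z_i-z_j)^q=(-1)^{qN(N-1)/2}\sum_{\lambda\preceq r}\frac{w_b(\lambda)}{M(\lambda)!}\sum_{\sigma\in S_N}\sgn(\sigma)^q\prod_{j=1}^Nz_{\sigma(j)}^{\lambda_j},
\end{equation}
where
\begin{equation}\label{eq:w}
w_b(\lambda)=\frac1{M(b)!}\sum_{\tau\in S_N}\langle0|\W(\lambda,b_\tau)|0\rangle
=\langle0|\Pol_b\Big(\frac{a_1}{\sqrt q},\dots,\frac{a_{|b|}}{\sqrt q}\Big)\W(\lambda)|0\rangle .
\end{equation}
Moreover, $w_b(r)=1$.
\end{theorem}

We prove this in Subsection~\ref{sec:proofmain}.

\subsection{Cylinder geometry and factorization}

For $\gamma>0$, the orbitals $\varphi_k(z)=(\gamma/(2\pi^{3/2}))^{1/2}e^{\gamma kz-\gamma^2k^2/2}$, $k\in\N_0$, are orthonormal on the cylinder $\mathbb R+i[0,2\pi/\gamma)$ with the weight $e^{-(\operatorname{Re}z)^2}$. The fermionic or bosonic Fock space $\mathcal F$ over these orbitals has the orthonormal occupation basis
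\[
\Phi_\lambda=\frac1{\sqrt{M(\lambda)!\,N!}}\sum_{\sigma\in S_N}\sgn(\sigma)^q\prod_{j=1}^N\varphi_{\lambda_j}(z_{\sigma(j)}),
\]
indexed by partitions of all lengths. To define $\Psi_{b,N}$, replace $z_j$ by $e^{\gamma z_j}$ on the left side of \eqref{eq:main} and scale the result so that $\Phi_r$ has coefficient one. Theorem~\ref{thm:main} then reads
\begin{equation}\label{eq:h}
\Psi_{b,N}=\sum_{\lambda\preceq r}h_b(\lambda)\Phi_\lambda,\qquad
h_b(\lambda)=\frac{w_b(\lambda)\,e^{-\gamma^2\Delta_b(\lambda)/2}}{\sqrt{M(\lambda)!}},\qquad
\Delta_b(\lambda)=\sum_{j=1}^N(r_j^2-\lambda_j^2).
\end{equation}

A \emph{renewal point} of $\lambda\preceq r$ is an index $s\in\{1,\dots,N-1\}$ with $\delta_s=0$. If there is none, $\lambda$ is \emph{irreducible}. Let $\widehat\Psi_{b,N}$ be the sum in \eqref{eq:h} restricted to irreducible partitions.

A \emph{segmentation} $N=N_1+\dots+N_n$ into positive integers divides $b$ into consecutive blocks. Let $b^{(1)}$ be the first block. For $i\ge2$, let $b^{(i)}$ be the $i$th block with $b_{N_1+\dots+N_{i-1}}$ subtracted from each entry. For two blocks and $\lambda^{(i)}\preceq\lambda^{(q)}_{N_i}(b^{(i)})$, the \emph{concatenation} $\lambda^{(1)}\cup\lambda^{(2)}$ lists the entries of $\lambda^{(1)}$, followed by those of $\lambda^{(2)}$ increased by $qN_1+b_{N_1}$. The product $\Phi_{\lambda^{(1)}}\odot\Phi_{\lambda^{(2)}}\coloneqq\Phi_{\lambda^{(1)}\cup\lambda^{(2)}}$ is extended bilinearly, and to more blocks by iteration. All our estimates involve the rate
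\begin{equation}\label{eq:kappa}
\kappa\coloneqq\gamma^2-\frac2q\ln(4eq).
\end{equation}

\begin{theorem}\label{thm:fact}
For every root $(N,b)$ there is the orthogonal decomposition
\begin{equation}\label{eq:fact}
\Psi_{b,N}=\sum_{n=1}^N\ \sum_{N_1+\dots+N_n=N}\widehat\Psi_{b^{(1)},N_1}\odot\dots\odot\widehat\Psi_{b^{(n)},N_n}.
\end{equation}
If $\kappa\ge0$, then
\begin{equation}\label{eq:irr}
\|\widehat\Psi_{b,N}\|^2\le\exp\big(-\kappa\,(q(N-1)+b_N-b_1)\big).
\end{equation}
\end{theorem}

The proof is in Subsection~\ref{sec:prooffact}.

\begin{rem}
In \cite[Theorem~1.5]{SW} the rate is
\[
C_q(\gamma)=\gamma^2-2(4q+1)-2q^{-1}\ln(1-e^{-(4q+1)})-\pi\sqrt{2/3},
\]
and $C_q(\gamma)<\gamma^2-5<\kappa$ for all $q$. The proof of the norm bound there tacitly uses $\gamma^2\ge2(4q+1)$, which implies $\kappa>0$. Some restriction on $\gamma$ is necessary. Indeed, for $q=2$ and $b=0$ the irreducible partition $\lambda=(N-1,\dots,N-1)$ has $|w_0(\lambda)|=N!$ \cite[Lemma~3.5]{CJ}, so $h_0(\lambda)^2\to N!$ as $\gamma\to0$.
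\end{rem}

\subsection{Entanglement gap and decay of correlations}

\begin{theorem}\label{thm:gap}
If $\kappa>0$, then for every root $(N,b)$ and every segmentation $N=N_1+N_2$,
\[
\left\|\frac{\Psi_{b,N}}{\|\Psi_{b,N}\|}-\frac{\Psi_{b^{(1)},N_1}}{\|\Psi_{b^{(1)},N_1}\|}\odot\frac{\Psi_{b^{(2)},N_2}}{\|\Psi_{b^{(2)},N_2}\|}\right\|\le\frac{\sqrt2\,e^{-\kappa q/2}}{1-e^{-\kappa q}} .
\]
\end{theorem}

Let $c_k^*$ and $c_k$ create and annihilate a particle in $\varphi_k$. A \emph{local observable} $O$ is a finite product of these operators, and $\supp O$ is the set of orbitals which occur in it. We abbreviate $\psi=\Psi_{b,N}/\|\Psi_{b,N}\|$ and $\langle O\rangle=\langle\psi,O\psi\rangle$.

\begin{theorem}\label{thm:cluster}
Let $\kappa>\ln4$, and let $A,B$ be local observables with $d\coloneqq\min\supp B-\max\supp A\ge1$. Then, for every root $(N,b)$,
\[
|\langle AB\rangle-\langle A\rangle\langle B\rangle|\le C\exp\Big(-\frac{\kappa-\ln4}4\,(d-1)\Big),
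\]
where $C$ depends only on the numbers of factors in $A$ and $B$.
\end{theorem}

These two theorems are proved in Subsections~\ref{sec:proofgap} and~\ref{sec:proofcluster}. They contain \cite[Theorems~1.7 and~1.8]{SW}, because $\kappa>C_q(\gamma)$ and $(d-1)/4\ge d/6$ for $d\ge3$. Supports are multisets in \cite{SW}, so their cardinality is our number of factors.

\section{The matrix product representation}\label{sec:mps}

\subsection{Virtual space and operators}\label{sec:ops}

Let $a_n,a_n^*$, $n\in\N$, be bosonic annihilation and creation operators with normalized vacuum $|0\rangle$, scaled so that
\[
[a_n,a_m^*]=n\,\delta_{n,m},\qquad[a_n,a_m]=[a_n^*,a_m^*]=0,\qquad a_n|0\rangle=0 .
\]
They act on the linear span $\mathcal H_0$ of the vectors $a_{n_1}^*\cdots a_{n_j}^*|0\rangle$. Define $D^\pm_\ell$ through the formal power series
\begin{equation}\label{eq:D}
\sum_{\ell\ge0}D_\ell^-\zeta^\ell=\exp\Big(\sqrt q\sum_{n\ge1}\frac{a_n^*}n\zeta^n\Big),\qquad
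\sum_{\ell\ge0}D_\ell^+\zeta^{-\ell}=\exp\Big(-\sqrt q\sum_{n\ge1}\frac{a_n}n\zeta^{-n}\Big),
\end{equation}
with $D_\ell^\pm=0$ for $\ell<0$, and set
\[
W_m\coloneqq\sum_{\ell\ge0}D^-_{m+\ell}D^+_\ell,\qquad m\in\Z .
\]
This sum is finite on each vector of $\mathcal H_0$, since $D_\ell^+$ annihilates $a_{n_1}^*\cdots a_{n_j}^*|0\rangle$ for $\ell>n_1+\dots+n_j$. These are the operators of \cite[Definition~2.1]{SW}.

\subsection{Correlators as polynomial coefficients}

To a polynomial $f\in\mathbb C[x_1,x_2,\dots]$ we attach the out-state
\[
\langle f|\coloneqq\langle0|\,f\big(a_1/\sqrt q,\,a_2/\sqrt q,\dots\big).
\]

\begin{lemma}\label{lem:key}
For every polynomial $f$, every $N\ge0$ and every $k\in\Z^N$,
\begin{equation}\label{eq:key}
\langle f|\W(k)|0\rangle=[z^k]\ f\big(p_1(z),p_2(z),\dots\big)\prod_{1\le i<j\le N}(z_j-z_i)^q .
\end{equation}
\end{lemma}

\begin{proof}
The canonical commutation relations and $\langle0|a_n^*=0$ give
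\[
\langle f|a_n^*=\frac n{\sqrt q}\,\langle\partial_{x_n}f|,\qquad\langle f|a_n=\sqrt q\,\langle x_nf| .
\]
Acting to the left, the first series in \eqref{eq:D} is therefore $\exp(\sum_n\zeta^n\partial_{x_n})$. By Taylor's formula, it replaces each $x_n$ by $x_n+\zeta^n$. The second series acts by multiplication. Hence $\langle f|W_m=\langle f_m|$, where
\begin{equation}\label{eq:step}
f_m(x)\coloneqq[\zeta^m]\ f(x_1+\zeta,x_2+\zeta^2,\dots)\,\exp\Big(-q\sum_{n\ge1}\frac{x_n}n\zeta^{-n}\Big).
\end{equation}
The first factor is a polynomial in $\zeta$, so $f_m$ is a finite sum and again a polynomial in $x$.

We now use induction on $N$. For $N=0$, both sides of \eqref{eq:key} equal $f(0)$. For $N\ge1$, let $z'$ and $k'$ consist of the first $N-1$ entries of $z$ and $k$, and let $m=k_N-q(N-1)$. Then
\[
\langle f|\W(k)|0\rangle=\langle f_m|\W(k')|0\rangle .
\]
Put $x_n=p_n(z')$ and $\zeta=z_N$ in \eqref{eq:step}. Then $x_n+\zeta^n=p_n(z)$, and the series of the logarithm turns the exponential into $\prod_{i<N}(1-z_i/z_N)^q$. Thus
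\[
f_m\big(p_1(z'),p_2(z'),\dots\big)=[z_N^{k_N}]\ f\big(p_1(z),p_2(z),\dots\big)\prod_{i<N}(z_N-z_i)^q .
\]
Inserting this in the induction hypothesis for $f_m$ and $k'$ yields \eqref{eq:key}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set
\[
P_b(z)\coloneqq m_b(z)\prod_{i<j}(z_j-z_i)^q,\qquad w_b(\lambda)\coloneqq[z^\lambda]P_b .
\]
Lemma~\ref{lem:key} with $f=1$ and $k=\lambda-b_\tau$, summed over $\tau$, gives the first formula in \eqref{eq:w}. The same lemma with $f=\Pol_b$ and $k=\lambda$ gives the second.

Permuting the variables by $\sigma$ multiplies $P_b$ by $\sgn(\sigma)^q$. So the monomial $\prod_jz_{\sigma(j)}^{\lambda_j}$ has coefficient $\sgn(\sigma)^qw_b(\lambda)$ in $P_b$. Every monomial is of this form for exactly one partition $\lambda$ and exactly $M(\lambda)!$ permutations $\sigma$. This proves \eqref{eq:main} with a sum over all partitions. The overall sign comes from reversing the differences $z_j-z_i$.

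It remains to show that only $\lambda\preceq r$ contribute and that $w_b(r)=1$. We pass to the variables $t_s=z_s/z_{s+1}$, $1\le s\le N-1$. If $v\in\Z^N$ has sum zero, then $z^v=\prod_st_s^{v_1+\dots+v_s}$. Dividing each factor $z_j-z_i$ by $z_j$, and $m_b$ by $z^b$, we get
\begin{equation}\label{eq:F}
z^{-r}P_b(z)=F_b(t)\coloneqq\prod_{i<j}(1-t_it_{i+1}\cdots t_{j-1})^q\ \sum_\beta\ \prod_{s=1}^{N-1}t_s^{\sum_{j\le s}(\beta_j-b_j)},
\end{equation}
where $\beta$ runs over the distinct rearrangements of $b$. Since $b$ is non-decreasing, all exponents are non-negative, and they all vanish only for $\beta=b$. Thus $F_b$ is a polynomial with constant term $1$. By homogeneity, $w_b(\lambda)=0$ unless $\delta_N=0$, and in that case
\begin{equation}\label{eq:wF}
w_b(\lambda)=[t_1^{\delta_1}\cdots t_{N-1}^{\delta_{N-1}}]\,F_b .
\end{equation}
This vanishes if some $\delta_s<0$, and equals $1$ if $\lambda=r$.
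\end{proof}

\section{Renewal structure and size of the coefficients}

From now on we only need \eqref{eq:F} and \eqref{eq:wF}. Write $\ell_s\coloneqq r_{s+1}-r_s\ge q$ and $|\delta|\coloneqq\sum_s\delta_s$. Since $\lambda_j-r_j=\delta_j-\delta_{j-1}$, summation by parts gives, for $\lambda\preceq r$,
\begin{equation}\label{eq:Delta}
\Delta_b(\lambda)=\sum_{j=1}^N(\delta_{j-1}-\delta_j)(r_j+\lambda_j)=\sum_{s=1}^{N-1}\delta_s\,(\ell_s+\lambda_{s+1}-\lambda_s)\ \ge\ \sum_{s=1}^{N-1}\delta_s\ell_s .
\end{equation}

\subsection{Product rule at a renewal point}

\begin{lemma}\label{lem:prod}
Consider the segmentation $N_1=s$, $N_2=N-s$. Concatenation maps the pairs of partitions $\lambda^{(i)}\preceq\lambda^{(q)}_{N_i}(b^{(i)})$, $i=1,2$, bijectively onto the partitions $\lambda\preceq r$ with $\delta_s=0$. These satisfy
\begin{equation}\label{eq:sep}
\lambda_s\le r_s<r_{s+1}\le\lambda_{s+1}
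\end{equation}
and $h_b(\lambda)=h_{b^{(1)}}(\lambda^{(1)})\,h_{b^{(2)}}(\lambda^{(2)})$.
\end{lemma}

\begin{proof}
The vector $(\delta_1,\dots,\delta_{N-1})$ of a concatenation consists of the corresponding vectors of its two parts, separated by $\delta_s=0$. Whenever $\delta_s=0$ and $\delta_{s\pm1}\ge0$, the identity $\lambda_j-r_j=\delta_j-\delta_{j-1}$ gives \eqref{eq:sep}. Hence a concatenation is non-decreasing. Conversely, splitting $\lambda$ at $s$ produces non-negative entries, because $\lambda_{s+1}\ge r_{s+1}\ge qs+b_s$. This proves the bijection.

By \eqref{eq:sep}, $M(\lambda)!$ is multiplicative, and by \eqref{eq:Delta}, $\Delta_b(\lambda)$ is additive. To treat $w_b$, set $t_s=0$ in \eqref{eq:F}. The factors with $i\le s<j$ become $1$. A rearrangement $\beta$ survives exactly when its first $s$ entries have the least possible sum, that is, when it rearranges the two blocks of $b$ separately. Therefore
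\[
F_b(t)\big|_{t_s=0}=F_{b^{(1)}}(t_1,\dots,t_{s-1})\,F_{b^{(2)}}(t_{s+1},\dots,t_{N-1}),
\]
and \eqref{eq:wF} shows that $w_b$ is multiplicative.
\end{proof}

\subsection{A summed coefficient estimate}

\begin{lemma}\label{lem:bound}
For every root $(N,b)$,
\[
\sum_{\lambda\preceq r}|w_b(\lambda)|\,(2q)^{-|\delta(\lambda)|}\le(2e)^{N-1}.
\]
\end{lemma}

\begin{proof}
Let $\rho=1/(2q)$. Distinct $\lambda$ correspond to distinct monomials in \eqref{eq:wF}. We thus obtain an upper bound by replacing each $1-t_i\cdots t_{j-1}$ in \eqref{eq:F} by $1+t_i\cdots t_{j-1}$ and setting all $t_s=\rho$. The product over $i<j$ is then at most
\[
\exp\Big((N-1)\,q\sum_{n\ge1}\rho^n\Big)\le e^{N-1}.
\]
The sum over $\beta$ contains each monomial in $t$ at most once, so it is at most $(1-\rho)^{-(N-1)}\le2^{N-1}$.
\end{proof}

\section{Consequences on thin cylinders}

\subsection{Proof of the factorization theorem}\label{sec:prooffact}

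\begin{proof}[Proof of Theorem~\ref{thm:fact}]
Sort the partitions in \eqref{eq:h} by their set of renewal points and apply Lemma~\ref{lem:prod} at each of these points. This gives \eqref{eq:fact}. Its terms are orthogonal because they involve disjoint sets of basis vectors.

Now let $\kappa\ge0$. From \eqref{eq:kappa} and $\ell_s\ge q$ we have
\[
e^{-\gamma^2\ell_s/2}\le\frac1{2q}\cdot\frac{e^{-\kappa\ell_s/2}}{2e},
\]
and the last fraction is less than one. If $\lambda$ is irreducible, then $\delta_1,\dots,\delta_{N-1}\ge1$, so \eqref{eq:Delta} yields
\[
|h_b(\lambda)|\le|w_b(\lambda)|\,(2q)^{-|\delta|}\prod_{s=1}^{N-1}\frac{e^{-\kappa\ell_s/2}}{2e}.
\]
Summing over the irreducible $\lambda$ with Lemma~\ref{lem:bound} gives $\|\widehat\Psi_{b,N}\|\le e^{-\kappa(r_N-r_1)/2}$, which is \eqref{eq:irr}.
\end{proof}

\subsection{A Peierls bound and the entanglement gap}\label{sec:proofgap}

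We equip the partitions $\lambda\preceq r$ with the probability $\Prob(\lambda)=|\langle\Phi_\lambda,\psi\rangle|^2$.

\begin{lemma}\label{lem:peierls}
If $\kappa>0$, then for every $S\subseteq\{1,\dots,N-1\}$,
\[
\Prob(\delta_s>0\text{ for all }s\in S)\le\prod_{s\in S}\frac{e^{-\kappa\ell_s}}{(1-e^{-\kappa q})^2}.
\]
\end{lemma}

\begin{proof}
For $T\subseteq\{1,\dots,N-1\}$, let $Z(T)$ be the sum of $h_b(\lambda)^2$ over the $\lambda\preceq r$ with $\{s:\delta_s>0\}=T$. Then $\sum_TZ(T)=\|\Psi_{b,N}\|^2$. Call a maximal set of consecutive integers in $T$ a \emph{run}. A run $\{i,\dots,j-1\}$ corresponds to an irreducible segment with the particles $i,\dots,j$, and one-particle segments have norm one. By Theorem~\ref{thm:fact}, $Z$ is therefore multiplicative over runs, and $Z(T)\le\prod_{s\in T}e^{-\kappa\ell_s}$.

Given $T\supseteq S$, let $U$ be the union of the runs of $T$ which meet $S$. Then $Z(T)=Z(U)Z(T\setminus U)$. For fixed $U$, the second factors sum to at most $\|\Psi_{b,N}\|^2$. The probability in question is hence at most
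\[
\sum_UZ(U)\le\Big(\prod_{s\in S}e^{-\kappa\ell_s}\Big)\sum_Ue^{-\kappa q|U\setminus S|}.
\]
Each run of $U\setminus S$ lies immediately to the left or right of a point of $S$. Assign it to one such point and side. This encodes $U$ by $2|S|$ lengths in $\N_0$ with sum $|U\setminus S|$, so the last sum is at most $(1-e^{-\kappa q})^{-2|S|}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\psi'$ be the part of $\psi$ which comes from partitions with $\delta_{N_1}=0$. By Lemma~\ref{lem:prod}, the normalized product in the theorem is $\psi'/\|\psi'\|$. Its squared distance from $\psi$ equals
\[
2-2\|\psi'\|\le2-2\|\psi'\|^2=2\,\Prob(\delta_{N_1}>0).
\]
Now apply Lemma~\ref{lem:peierls} with $S=\{N_1\}$.
\end{proof}

\subsection{Proof of the clustering theorem}\label{sec:proofcluster}

We assume $\kappa>\ln4$ throughout. All vectors below are finite combinations of basis vectors, so no questions of domain arise.

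\subsubsection{Cuts between orbitals}

For $x\in\Z+\frac12$, let $s(x)$ be the number of $j$ with $r_j<x$. We call $x$ a \emph{cut} of $\lambda\preceq r$ if $\delta_{s(x)}=0$. In that case exactly $s(x)$ entries of $\lambda$ lie to the left of $x$. This follows from \eqref{eq:sep}, or from $r_1\le\lambda_1$ and $\lambda_N\le r_N$ if $s(x)\in\{0,N\}$. For a partition $\mu$ of any length, define
\[
H_x(\mu)\coloneqq\sum_{j=1}^N(x-r_j)_+-\sum_j(x-\mu_j)_+ ,
\]
where $y_+=\max\{y,0\}$. It depends on $\mu$ only through the occupation numbers to the left of $x$.

\begin{lemma}\label{lem:cuts}
The following hold for every root.
\begin{enumerate}
\item If $\lambda\preceq r$, then $H_x(\lambda)\ge0$, with equality if and only if $x$ is a cut of $\lambda$.
\item For every finite $J\subset\Z+\frac12$, we have $\Prob(\text{no cut in }J)\le(2e^{-\kappa})^{|J|}$.
\item If a local observable $O$ has $\nu$ factors, then $\|O\psi\|$ is bounded by a constant depending only on $\nu$.
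\end{enumerate}
\end{lemma}

\begin{proof}
1.~The sums $G_m=\sum_{j\le m}(x-r_j)$, $0\le m\le N$, have their unique maximum at $m=s(x)$. As $\lambda$ is non-decreasing, $\sum_j(x-\lambda_j)_+=\max_m(G_m-\delta_m)$. Hence $H_x(\lambda)=\min_m(G_{s(x)}-G_m+\delta_m)$, which proves the claim.

2.~Let $S=s(J)$. If $S$ contains $0$ or $N$, there is always a cut in $J$. Otherwise we apply Lemma~\ref{lem:peierls}. Since $(1-e^{-\kappa q})^{-2}<2$, the probability is at most $\prod_{s\in S}(2e^{-\kappa})^{\ell_s}$. Exactly $\ell_s$ half-integers $x$ have $s(x)=s$, so $\sum_{s\in S}\ell_s\ge|J|$.

3.~Let $n_k$ be the occupation number of orbital $k$. If $x<k<y$ and $x,y$ are cuts, then $n_k\le s(y)-s(x)\le y-x$. So $n_k\ge2n$ forces the $n$ half-integers nearest to $k$ on one of its two sides to contain no cut. By item~2, $\Prob(n_k\ge2n)\le2^{1-n}$. The operator $O^*O$ is diagonal in the occupation basis and bounded by $\sum_{k\in\supp O}(n_k+\nu)^\nu$. Its expectation is thus bounded in terms of $\nu$ alone.
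\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:cluster}}

\begin{proof}[Proof of Theorem~\ref{thm:cluster}]
Let $J$ be the set of the $d$ half-integers between the two supports. Consider the affine function
\[
u(x)\coloneqq\sum_{\text{factors }c_k\text{ of }A}(x-k)-\sum_{\text{factors }c^*_k\text{ of }A}(x-k).
\]
Both $A$ and $B$ map basis vectors to multiples of basis vectors. For $x\in J$, the operator $A$ changes $H_x$ by $u(x)$, while $B$ leaves $H_x$ unchanged. We distinguish two cases.

\medskip\noindent
\emph{Case 1: $u\not\equiv0$.} Then $A$ changes the particle number or the total momentum $|\lambda|$. Both are fixed in $\psi$, so $\langle A\rangle=0$. As $u$ has at most one zero, it has a constant strict sign on a set $J'\subseteq J$ with $|J'|\ge(d-1)/2$. Suppose that this sign is positive. By item~1 of Lemma~\ref{lem:cuts}, every basis vector occurring in $AB\psi$ has $H_x>0$ for all $x\in J'$. Hence $AB\psi$ overlaps only with the part of $\psi$ which has no cut in $J'$, and item~2 gives
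\[
|\langle AB\rangle|\le(2e^{-\kappa})^{(d-1)/4}\,\|AB\psi\| .
\]
If the sign is negative, the same argument applies to $(AB)^*$. Item~3 completes this case.

\medskip\noindent
\emph{Case 2: $u\equiv0$.} Then $A$ conserves the particle number. We may assume that $B$ does too, since otherwise $\langle AB\rangle=\langle B\rangle=0$. In particular, both have an even number of factors. On two copies of $\mathcal F$, set
\[
\Omega=\psi\otimes\psi,\qquad X=(A\otimes1)(B\otimes1-1\otimes B),
\]
so that $\langle\Omega,X\Omega\rangle=\langle AB\rangle-\langle A\rangle\langle B\rangle$. For $x\in J$, let $Q_x$ project onto the span of those $\Phi_\mu\otimes\Phi_{\mu'}$ for which $x$ is the smallest point of $J$ with $H_x(\mu)=H_x(\mu')=0$. Let $Q=1-\sum_{x\in J}Q_x$. These projections are mutually orthogonal, and they commute with $X$ because $u\equiv0$.

We claim that $\langle Q_x\Omega,XQ_x\Omega\rangle=0$. Split the occupation numbers at $x$ to write $\mathcal F=\mathcal F_L\otimes\mathcal F_R$. Being even, $A$ acts on $\mathcal F_L$ only and $B$ on $\mathcal F_R$ only. By Lemma~\ref{lem:prod}, the part of $\psi$ with a cut at $x$ is a product $\psi_L\otimes\psi_R$. (If $s(x)\in\{0,N\}$, this holds with one factor equal to the vacuum.) Since $Q_x$ involves only occupation numbers to the left of $x$, regrouping the tensor factors gives
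\[
Q_x\Omega=\xi\otimes(\psi_R\otimes\psi_R)\qquad\text{for some }\xi\in\mathcal F_L\otimes\mathcal F_L .
\]
The expectation of $B\otimes1-1\otimes B$ in $\psi_R\otimes\psi_R$ is zero, which proves the claim. Consequently,
\[
|\langle\Omega,X\Omega\rangle|=|\langle Q\Omega,X\Omega\rangle|\le\|Q\Omega\|\,\big(\|AB\psi\|+\|A\psi\|\,\|B\psi\|\big).
\]
Here $\|Q\Omega\|^2$ is the probability that two independent samples of $\Prob$ have no common cut in $J$. In that event there is a set $J'\subseteq J$ such that the first sample has no cut in $J'$ and the second has none in $J\setminus J'$. Item~2 of Lemma~\ref{lem:cuts} therefore yields
\[
\|Q\Omega\|^2\le2^d(2e^{-\kappa})^d=e^{-(\kappa-\ln4)d},
\]
and item~3 finishes the proof.
\end{proof}

\appendix
\section{Comparison with earlier proofs}\label{app}

\paragraph{The representation.}
The proof of Theorem~\ref{thm:main} in \cite{SW} starts from the Baker--Campbell--Hausdorff formula and derives four commutation rules for $D^\pm_\ell$, $W_m$ and $a_n$. It then matches two multi-index binomial expansions, inserts the boundary charges, and establishes permutation and vanishing properties of $\W$. A lemma on the dominance order of sums of partitions completes the argument. Derivations with generating functions \cite{CJ,ERB,SBS} avoid the multi-indices. They still rest on the normal ordering formula for $N$ vertex operators, and need a further commutator or contraction for the out-state.

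Here the one-operator identity \eqref{eq:step} gives both formulas in \eqref{eq:w}. Symmetry, dominance and normalization are read off from the polynomial $P_b$. The variables $t_s$ are the familiar raising operators of \cite[Section~I.1]{Mac}, written multiplicatively for increasing partitions. Raising operators are also used to obtain dominance in \cite[Theorem~3.6]{CJ}.

\paragraph{Factorization and bounds.}
For $b=0$, the product rule and the summation by parts \eqref{eq:Delta} go back to \cite{DGIL,JLS}. For general $b$ they are in \cite{SW}, and a product rule for Jack states is in \cite{BR}. Lemma~\ref{lem:bound} takes the place of three ingredients of \cite{SW}: a weighted operator-norm bound for $W_m$, a recursion over permutations, and an estimate of the number of partitions. We do not reprove that operator-norm bound, nor the renewal asymptotics in \cite[Appendix~A]{SW}, since the theorems above do not need them.

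\paragraph{Clustering.}
Lemma~\ref{lem:peierls} is a Peierls argument. For $|S|=1$ it is the computation behind the entanglement gap in \cite{SW}. The probabilistic view of renewal points comes from \cite{JLS,Jan}. Item~1 of Lemma~\ref{lem:cuts} is the Hardy--Littlewood--P\'olya description of majorization \cite{HLP}, together with its equality case. Exchanging two copies after their first common renewal is the classical coupling of renewal theory \cite{Lin}.

In \cite{SW} this exchange is applied to products of norms of truncated wavefunctions. That proof also uses the conservation of particle number and momentum, and bounds occupation numbers by the size of a segment. Applying the exchange directly to $\psi\otimes\psi$ removes the truncation, its error estimates, and the separate treatment of long stretches of empty orbitals.

\end{document}
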